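\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[sf,bf]{titlesec}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\title{\sffamily\bfseries\Large A short construction of Golod--Shafarevich towers\\
of arithmetic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
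We give a short proof of the theorem of Keller--Pagano and Chenal that some
regular projective arithmetic surface with a section has an infinite tower of
\'etale $2$-covers. Our surface is a model of the curve parametrizing $n+1$
squares in arithmetic progression, for large $n$. If its $2$-tower were
finite, the Galois group of the tower over $\Q(x)$ would need at least $n$
generators. Counting the components and crossings of a branch divisor shows
that it would have only $O(n^2/\log n)$ relations, which the
Golod--Shafarevich inequality forbids.
\end{abstract}

\section{Introduction}

How slowly can the conductor of a curve over $\Q$ grow with its genus? Write
$\mathfrak N(C)$ for the conductor of the Jacobian of a smooth projective
geometrically connected curve $C$. Keller and Pagano \cite{KP} record the
following form of the problem.

\begin{question}[Venkatesh, 2022]
Does $\log\mathfrak N(C)/g(C)$ stay bounded along some sequence of curves
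over $\Q$ of unbounded genus?
\end{question}

The corresponding problem for discriminants of number fields is solved by
infinite class field towers \cite{GS}. One dimension higher, it is natural to
look for towers of \'etale covers of an arithmetic surface. Requiring a
section excludes the towers that merely enlarge the field of constants, and
leads to a question from \cite[Section~9.3.4]{BC}.

\begin{question}[Bost--Charles, 2022]
Can a regular arithmetic surface with a section over $\Spec\Z$ have an
infinite \'etale fundamental group?
\end{question}

Such a section splits completely in every finite \'etale cover. A positive
answer therefore also settles a problem about curves, which goes back to
Ihara and to Frey, Kani and V\"olklein \cite{FKV} and is stated in
\cite[Problem~1.9]{DF}.

\begin{question}[Diem--Frey, 2003]
Over a finitely generated field of characteristic zero, can a rational point
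of a projective curve split completely in infinitely many geometrically
connected \'etale Galois covers?
\end{question}

Keller and Pagano answered all three questions, and Chenal \cite{Chenal}
independently obtained the existence of the surface. The aim of this note is
a simpler proof. By an \emph{arithmetic surface} we mean an integral scheme,
proper and flat over $\Z$, with one-dimensional fibres. The main result is
\cite[Theorem~1.1]{KP}.

\begin{theorem}\label{thm:surface}
There is a regular projective arithmetic surface $S$, with a section $s$ and
a tower $\cdots\to S_2\to S_1\to S_0=S$ of double covers, such that for
every $k\ge0$:
\begin{enumerate}[label=(\roman*),nosep]
\item $S_k\to S$ is connected, finite \'etale and Galois of degree $2^k$;
\item $S_k$ is a regular projective arithmetic surface whose generic fibre is
smooth and geometrically connected;
\item the pullback of $S_k\to S$ along $s$ is a disjoint union of $2^k$
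copies of $\Spec\Z$.
\end{enumerate}
Moreover, $\pi_1(S)$ is infinite and $\pi_1(S_{\overline\Q})\to\pi_1(S)$ is
surjective.
\end{theorem}

For any sufficiently large $n$, we can take $S$ to be a model of the curve
$C$ with function field
\begin{equation}\label{eq:L}
 L=\Q(x)\bigl(\sqrt{1-1/x},\ \sqrt{1-2/x},\ \ldots,\ \sqrt{1-n/x}\,\bigr).
\end{equation}
This is the curve of arithmetic progressions of $n+1$ squares. We also
recover the other two theorems of \cite{KP}.

\begin{theorem}\label{thm:curves}
Every sufficiently large integer $g$ is the genus of a smooth projective
geometrically connected curve $B/\Q$ with the following property. There are a
point $P\in B(\Q)$ and a tower of geometrically connected finite \'etale
Galois covers $B_k\to B$, of degree $2^k$, in all of which $P$ splits
completely.
\end{theorem}

\begin{theorem}\label{thm:conductor}
The generic fibres $C_k=(S_k)_\Q$ of the tower in
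Theorem~\ref{thm:surface} can be chosen so that $g(C_k)\to\infty$ and
$\log\mathfrak N(C_k)=O(g(C_k))$.
\end{theorem}

\subsection{Method of proof}
Let $\pi(n)$ denote the number of primes up to $n$. We blow up $\PP^1_\Z$
until the sections $x=0,\ldots,n$ become disjoint, and call the result $X$.
Let $Y$ be the normalization of $X$ in $L$. The cover $Y\to X$ has group
$\F^n$, and its branch locus lies in a divisor with $O(n\pi(n))$ components
and crossing points. Its inertia groups have bounded rank, in characteristic
two as well.

Suppose that the maximal \'etale $2$-cover of $Y$ is finite. Its Galois group
$G$ over $X$ is then a finite $2$-group with at least $n$ generators, and it
has the same inertia groups as $Y\to X$. Equivariant cohomology, computed on
$X$, shows that each component and each crossing accounts for a bounded
number of relations of $G$. Golod--Shafarevich now gives
\[
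 n^2/4<\dim H^2(G,\F)=O(n\pi(n)),
\]
which is false for large $n$. We take $S$ to be any resolution of $Y$.

\subsection{Related work}
Several ingredients come from \cite{KP}. These are the use of a
multiquadratic cover branched at consecutive integers as the bottom of the
tower, the blow-ups of $\PP^1_\Z$, and the spectral sequence of stabilizers,
which goes back to Grothendieck \cite[Chapter~V]{Tohoku}. The bottom curve of
\cite{KP} is a quotient of one of our curves, so the novelty here is in the
proof. Keller and Pagano apply the spectral sequence to each bad fibre of a
hyperelliptic model. This requires them to describe those fibres, to solve
embedding problems over $\Q$ and at each bad prime, and to glue the
solutions. We apply it once, on the whole rational surface $X$. Purity then
reduces the local analysis to a short calculation with valuations, and we
never determine a fibre or a singularity of $Y$.

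The shortest earlier proof known to us is Chenal's \cite{Chenal}. He builds a
totally degenerate semistable model of a hyperelliptic curve at $2$, and
specializes to obtain a free pro-$2$ quotient of the geometric fundamental
group. He makes this quotient Galois invariant and extends the resulting
covers over an open part of a regular model. Finally, he removes the remaining
ramification using Abhyankar's lemma, the weighted Golod--Shafarevich
inequality and a passage to an unspecified open subgroup. None of these steps
occurs below. The plain inequality $r>d^2/4$ suffices, and the bottom curve
is explicit.

\subsection{Layout of the paper}
Section~\ref{sec:prelim} lists the standard results we quote.
Section~\ref{sec:start} constructs $X$ and $Y$ and bounds the inertia groups,
Section~\ref{sec:relations} counts relations, and Section~\ref{sec:proofs}
proves the theorems. Subsections~\ref{sec:conductors} and~\ref{sec:genus}
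repeat two deductions of \cite{KP} in brief. They are not used for
Theorem~\ref{thm:surface}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and quoted results}
Cohomology of schemes is \'etale cohomology. We write $h^i$ for the dimension
of $H^i$ over $\F$, with coefficients $\F$ unless others are shown, and we put
$V^\vee=\Hom(V,\F)$. Besides Chebyshev's bound $\pi(n)=O(n/\log n)$ and
Minkowski's theorem $\pi_1(\Spec\Z)=1$, the proof of
Theorem~\ref{thm:surface} uses the following facts.

\paragraph{Inertia and purity.}
Let $X$ be a normal integral noetherian scheme, and let $Y$ be its
normalization in a finite Galois extension of the function field, with group
$G$. Then $Y\to X$ is finite and $G$ acts transitively on each geometric
fibre. The \emph{inertia group} at $z\in X$ is the stabilizer of a geometric
point above $z$, and is defined up to conjugacy. Inertia groups grow under
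specialization, and they map onto the inertia groups of every Galois
subextension. The inertia group at $z$ is trivial exactly when $Y\to X$ is
\'etale above $z$ \cite[V, \S\S1--2]{SGA1}. If $X$ is regular and $Y\to X$ is
\'etale above every point of codimension one, then $Y\to X$ is \'etale. This
is Zariski--Nagata purity \cite[X, 3.1]{SGA1}.

\paragraph{Resolution.}
A normal projective arithmetic surface $Y$ admits a birational morphism
$S\to Y$ from a regular projective arithmetic surface, which is an isomorphism
on generic fibres \cite{Lipman}.

\paragraph{Cohomology.}
Direct image under a finite morphism is exact \cite[II.3.6]{MilneEC}. For a
proper morphism $f$, the sheaves $R^jf_*\F$ are constructible, and their
stalks are the cohomology groups of the geometric fibres
\cite[VI, \S2]{MilneEC}. Constructible sheaves on $\Spec\Z$ have finite
cohomology groups \cite[II, \S\S2--3]{MilneADT}. In particular,
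$h^2(\PP^1_\Z)$ is finite.

\paragraph{Golod--Shafarevich.}
Every nontrivial finite $2$-group $G$ satisfies
\cite[Theorem~3.9.7]{NSW}
\begin{equation}\label{eq:GS}
 h^2(G)>h^1(G)^2/4 .
\end{equation}

\subsection{Conductors}\label{sec:conductors}

\begin{proposition}[{cf.\ \cite[Section~2.2]{KP}}]\label{prop:conductor}
Let $S$ be an arithmetic surface whose generic fibre $C$ is smooth,
geometrically connected and of genus at least two. As $S'$ runs over the
finite \'etale covers of $S$ with geometrically connected generic fibre $C'$,
we have $\log\mathfrak N(C')=O(g(C'))$.
\end{proposition}

\begin{proof}
For all but finitely many $p$, the surface $S$ is smooth above $p$, and so is
every $S'$. It therefore suffices to bound the conductor exponent at one
prime $p$ by a constant times $g(C')$.

By the stable reduction theorem \cite{DM}, there is a finite Galois extension
$E/\Q_p$ such that $C_E$ has a regular semistable model $W$. For $w\in W$ of
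codimension one, properness extends $\Spec E(C)\to S$ to $\Spec\cO_{W,w}$.
Pulling back $S'$ shows that $E(C')/E(C)$ is unramified at $w$. By purity,
the normalization of $W$ in $E(C')$ is \'etale over $W$, and hence
semistable. The inertia group of $E$ thus acts unipotently on
$V=H^1(C'_{\overline\Q_p},\Q_\ell)$ for $\ell\ne p$ \cite[IX, \S3]{SGA7}.
Its pro-$p$ subgroups have finite image, so they act trivially.

Choose $b>0$ such that the upper ramification group $\Gal(E/\Q_p)^b$ is
trivial. For $u\ge b$, the group $G_{\Q_p}^u$ is a pro-$p$ subgroup of the
inertia group of $E$. The conductor exponent is therefore
\[
 \operatorname{codim}V^{G_{\Q_p}^0}
 +\int_0^\infty\operatorname{codim}V^{G_{\Q_p}^u}\,du
 \ \le\ 2(1+b)\,g(C'),
\]
and $b$ does not depend on $S'$.
\end{proof}

\subsection{Changing the genus}\label{sec:genus}

\begin{proposition}[{cf.\ \cite[Section~2.3]{KP}}]\label{prop:genus}
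Let $C/\Q$ be a smooth projective geometrically connected curve with a
rational point $Q$. For each $g\ge3g(C)$ there is a ramified double cover
$B\to C$ of genus $g$ with a rational point above $Q$.
\end{proposition}

\begin{proof}
Put $e=g-2g(C)+1$ and $\mathcal L=\cO_C(eQ)$. Since $e>g(C)$, the bundle
$\mathcal L^2$ is very ample. By Bertini's theorem it has a section $w$ over
$\Q$ with simple zeros and with $w(Q)\ne0$. Rescale $w$ so that $w(Q)$ is a
square. The double cover defined by $\sqrt w$ then has a rational point above
$Q$, and its genus is $2g(C)-1+e=g$.
\end{proof}

\section{The starting surface}\label{sec:start}

Fix $n\ge4$. From here to the end of Subsection~\ref{sec:proof-surface}, all
implied constants are absolute.

\subsection{The curve}
Put $F=\Q(x)$ and $u_a=(x-a)/x$ for $1\le a\le n$. The field in
\eqref{eq:L} is $L=F(\sqrt{u_1},\ldots,\sqrt{u_n})$. At $x=a$, the function
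$u_a$ has a simple zero and the other $u_b$ are units. Hence
\[
 A=\Gal(L/F)\simeq\F^n .
\]
Each $u_a$ is a square in $\Q((1/x))$, so the smooth projective curve $C$
with function field $L$ has a rational point above $x=\infty$. In particular,
$C$ is geometrically connected. The map $C\to\PP^1$ is branched at
$x=0,\ldots,n$ with index two, which gives $g(C)=1+2^{n-2}(n-3)\ge2$.

\subsection{The arithmetic models}
Start from $\PP^1_\Z$ with the $n+1$ sections $x=a$, for $0\le a\le n$.
Whenever two of these sections meet, blow up a common point and pass to strict
transforms.

\begin{proposition}\label{prop:model}
This process ends with a regular projective arithmetic surface $X$ with
reduced fibres. Let $\cD$ be the set consisting of the $n+1$ sections and the
components of the fibres above the primes $p\le n$. Let $T$ be the set of
points lying on more than one member of $\cD$. Then:
\begin{enumerate}[label=(\roman*),nosep]
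\item each member of $\cD$ is isomorphic to $\Spec\Z$ or to some
$\PP^1_{\mathbb F_p}$, and no point lies on three members;
\item $|\cD|$, $|T|$ and $h^2(X)$ are all $O(n\pi(n))$.
\end{enumerate}
\end{proposition}

\begin{proof}
The sections with $a\equiv c\pmod p$ meet at the point $(p,x-c)$. Blowing up
this point adds to the fibre a projective line of multiplicity one, which
crosses the rest of the fibre once. The complement of the crossing in this
line is the special fibre of the chart $\Spec\Z_{(p)}[(x-c)/p]$. In that
chart our sections are given by the integers $(a-c)/p$. Two of them still
meet above $p$ exactly when their indices are congruent modulo $p^2$, and the
same step is then repeated.

The centres above $p$ thus correspond to the residue classes modulo the
powers $p^k$, $k\ge1$, that contain at least two of $0,\ldots,n$. Such a
class requires $p^k\le n$. There are therefore no centres for $p>n$, and at
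most $\sum_{p^k\le n}p^k\le2n$ centres for each $p\le n$. In the latter case
the final fibre is a reduced tree of at most $2n+1$ projective lines, which
the sections meet at $n+1$ distinct smooth points. This proves (i), together
with
\[
 |\cD|\le n+1+(2n+1)\pi(n),\qquad |T|\le(3n+1)\pi(n).
\]

If $f$ is one of the blow-ups, proper base change shows that $f_*\F=\F$, that
$R^1f_*\F=0$, and that $R^2f_*\F$ is supported at the centre with a stalk of
dimension at most one. By the Leray spectral sequence, $f$ increases $h^2$ by
at most one. Hence $h^2(X)\le h^2(\PP^1_\Z)+2n\pi(n)$.
\end{proof}

Let $Y$ be the normalization of $X$ in $L$. It is a normal projective
arithmetic surface with generic fibre $C$.

\subsection{The inertia groups}
Write $I_z\subseteq A$ for the inertia group of $Y\to X$ at $z\in X$, and
$I_D$ for the inertia group at the generic point of a prime divisor $D$.

\begin{proposition}\label{prop:inertia}
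We have $\dim I_D\le10$ for every $D\in\cD$. For every $z\in X$, the group
$I_z$ is the sum of the groups $I_D$ with $z\in D\in\cD$.
\end{proposition}

\begin{proof}
Let $D$ be any prime divisor of $X$, with normalized valuation $v$ and
valuation ring $\cO_v$. Let $W\subseteq F^\times$ be the group of elements $u$
for which $F(\sqrt u)/F$ is unramified at $v$. By Kummer theory, $I_D$ is
dual to the span of $u_1,\ldots,u_n$ in the $\F$-vector space $F^\times/W$.

If $v(2)=0$, then $W$ contains $\cO_v^\times$, and so $\dim I_D\le1$. If
$D\notin\cD$, then $v(2)=0$ and all the $u_a$ are units, so $I_D=0$.

Suppose now that $D$ lies above $2$. The fibre is reduced, so $v(2)=1$. For
$w\in\cO_v$, the polynomial $t^2+t-w$ has the unit discriminant $1+4w$.
Therefore $1+4\cO_v\subseteq W$. Choose $c\in\{0,\ldots,n\}$ for which
$k=v(x-c)$ is largest, and divide the integers $a\in\{0,\ldots,n\}$ into two
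kinds.
\begin{itemize}
\item If $v(a-c)\le k-2$, then
\[
 \frac{x-a}{c-a}=1+\frac{x-c}{c-a}\in1+4\cO_v .
\]
Every nonzero integer lies in $\pm2^j(1+4\Z)$ for some $j$. Thus $x-a$ lies
in the span of $-1$ and $2$ in $F^\times/W$.
\item The integers with $v(a-c)\ge k-1$ fall into at most eight classes under
the relation $v(a-a')\ge k+2$. For $a,a'$ in the same class, the inequality
$v(x-a)\le k$ gives
\[
 \frac{x-a'}{x-a}=1+\frac{a-a'}{x-a}\in1+4\cO_v .
\]
\end{itemize}
The functions $x-a$, for $0\le a\le n$, therefore span a subspace of
$F^\times/W$ of dimension at most $2+8$. This subspace contains every $u_a$,
so $\dim I_D\le10$.

Finally, let $J$ be the sum of the $I_D$ with $z\in D\in\cD$. Specialization
gives $J\subseteq I_z$. The extension $L^J/F$ is unramified along every prime
divisor through $z$, so it is unramified at $z$ by purity for the regular
scheme $\Spec\cO_{X,z}$. Hence $I_z\subseteq J$.
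\end{proof}

\section{Estimating the number of relations}\label{sec:relations}

\begin{proposition}\label{prop:relations}
Let $Y'\to Y$ be a connected finite \'etale cover with $H^1(Y',\F)=0$.
Suppose that the function field of $Y'$ is Galois over $F$, with group $G$.
Then
\[
 h^2(G)\le h^2(X)+220\,(|\cD|+|T|)=O(n\pi(n)).
\]
\end{proposition}

\begin{proof}
The scheme $Y'$ is the normalization of $X$ in its function field. Write
$\varphi:Y'\to X$ for the projection and $G_z\subseteq G$ for an inertia group
at $z\in X$. Since $Y'\to Y$ is \'etale, the map $G\to A$ restricts to an
isomorphism $G_z\simeq I_z$.

Consider the complex $\mathcal K=C^\bullet(G,\varphi_*\F)$ of \'etale sheaves
on $X$, formed by the group cochains with values in $\varphi_*\F$. Let $\cH^j$
be its cohomology sheaves. The stalk of $\varphi_*\F$ at a geometric point
$\bar z$ above $z$ is the permutation module $\F[G/G_z]$. By Shapiro's lemma,
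\[
 \cH^0=\F,\qquad (\cH^j)_{\bar z}=H^j(G_z,\F),
\]
and the natural map $H^j(G,\F)\to(\cH^j)_{\bar z}$ is restriction to $G_z$.
Since $\varphi_*$ is exact, the two hypercohomology spectral sequences of
$\mathcal K$ are
\[
 H^i\bigl(G,H^j(Y',\F)\bigr)\Longrightarrow\mathbb H^{i+j}(X,\mathcal K),
 \qquad
 H^i(X,\cH^j)\Longrightarrow\mathbb H^{i+j}(X,\mathcal K).
\]
As $Y'$ is connected and $H^1(Y',\F)=0$, the first one embeds $H^2(G,\F)$ in
$\mathbb H^2(X,\mathcal K)$. The second one then gives
\begin{equation}\label{eq:three-terms}
 h^2(G)\le h^2(X)+h^1(X,\cH^1)+\rho,
\end{equation}
where $\rho$ is the rank of the map $H^2(G,\F)\to H^0(X,\cH^2)$. We bound the
last two terms.

\emph{The rank $\rho$.} A class dies in $H^0(X,\cH^2)$ exactly when it
restricts to zero on every $G_z$. By Proposition~\ref{prop:inertia}, the group
$G_z$ is trivial if $z$ lies on no member of $\cD$. If $z$ lies on exactly one
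member $D$, then $G_z$ contains an inertia group at the generic point of $D$.
Both groups have order $|I_D|$, so they are equal. It is thus enough to test
the class on $|\cD|+|T|$ subgroups, one for each member of $\cD$ and one for
each point of $T$. Each of these is elementary abelian of rank at most $20$,
and so has $h^2\le\binom{21}{2}=210$. Therefore
\begin{equation}\label{eq:rho}
 \rho\le210\,(|\cD|+|T|).
\end{equation}

\emph{The sheaf $\cH^1$.} For $D\in\cD$, let $\mathcal G_D$ be the constant
sheaf $I_D^\vee$ on $D$, pushed forward to $X$. Restriction of characters
defines two maps out of the constant sheaf $A^\vee$ on $X$:
\[
 A^\vee\longrightarrow\cH^1,\qquad
 A^\vee\longrightarrow\bigoplus_{D\in\cD}\mathcal G_D .
\]
On stalks the first map is $A^\vee\to I_z^\vee$, so it is surjective. By
Proposition~\ref{prop:inertia}, both maps have the same kernel at $\bar z$,
namely the characters that vanish on $I_z$. We obtain an exact sequence
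\[
 0\longrightarrow\cH^1\longrightarrow\bigoplus_{D\in\cD}\mathcal G_D
 \longrightarrow\mathcal Q\longrightarrow0 .
\]
Each map $A^\vee\to I_D^\vee$ is surjective, and at most two members of $\cD$
pass through any point. Hence $\mathcal Q$ is supported on $T$, with stalks of
dimension at most $10$. Also $h^1(\Spec\Z)=0$ and
$h^1(\PP^1_{\mathbb F_p})=1$, so $h^1(X,\mathcal G_D)\le10$. It follows that
\begin{equation}\label{eq:H1}
 h^1(X,\cH^1)\le h^0(X,\mathcal Q)+\sum_{D\in\cD}h^1(X,\mathcal G_D)
 \le10\,(|T|+|\cD|).
\end{equation}

Substitute \eqref{eq:rho} and \eqref{eq:H1} into \eqref{eq:three-terms}, and
apply Proposition~\ref{prop:model}(ii).
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:surface}}\label{sec:proof-surface}

\begin{proposition}\label{prop:infinite}
For all sufficiently large $n$, the maximal pro-$2$ quotient $\Gamma$ of
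$\pi_1(Y)$ is infinite.
\end{proposition}

\begin{proof}
Suppose that $\Gamma$ is finite, and let $Y'\to Y$ be the corresponding cover.
A connected \'etale double cover of $Y'$ would have as its Galois closure over
$Y$ a larger \'etale $2$-cover. Hence $H^1(Y',\F)=0$. Every automorphism of
$\overline F$ over $F$ preserves $L$ and induces an automorphism of $Y$. By
maximality it also preserves the function field of $Y'$. This field is
therefore Galois over $F$. Its group $G$ is an extension of $A$ by $\Gamma$,
so it is a finite $2$-group with $h^1(G)\ge n$. Now \eqref{eq:GS},
Proposition~\ref{prop:relations} and Chebyshev's bound give
\[
 n^2/4<h^2(G)=O(n^2/\log n).
\]
This can hold for only finitely many $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Fix $n$ for which $\Gamma$ is infinite. Normal series of finite $2$-groups can
be refined to normal series with steps of order two. So $\Gamma$ has a chain
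of open normal subgroups $\Gamma=\Gamma_0\supset\Gamma_1\supset\cdots$ with
$[\Gamma:\Gamma_k]=2^k$. Let $Y_k\to Y$ be the corresponding covers. Choose a
resolution $S\to Y$, and put $S_k=S\times_YY_k$.

The map $S_k\to S$ is a finite \'etale $\Gamma/\Gamma_k$-torsor. Thus $S_k$ is
regular, projective and flat over $\Z$, with one-dimensional fibres and smooth
generic fibre. This generic fibre is also that of the integral scheme $Y_k$,
so $S_k$ is integral. This proves (i), and shows that $\pi_1(S)$ is infinite.

By properness, the rational point of $C$ above $x=\infty$ extends to a
section $s$ of $S$. Let $S'\to S$ be any connected finite \'etale cover. Its
pullback along $s$ is trivial by Minkowski's theorem, which proves (iii). In
particular, the connected curve $S'_\Q$ has a rational point, and so is
geometrically connected. This completes the proof of (ii). Since $S'$ was
arbitrary, it also shows that $\pi_1(S_{\overline\Q})\to\pi_1(S)$ is
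surjective.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:curves}}
Let $C_k=(S_k)_\Q$, so that $C_0=C$, and let $Q=s_\Q$. For $g\ge3g(C)$,
Proposition~\ref{prop:genus} gives a ramified double cover $B\to C$ of genus
$g$ and a point $P\in B(\Q)$ above $Q$. Put $B_k=B\times_CC_k$. Over
$\overline\Q$, a ramified quadratic extension of the function field of $C$ is
linearly disjoint from every unramified extension. Hence $B_k$ is
geometrically connected. The map $B_k\to B$ is \'etale and Galois of degree
$2^k$. Its fibre above $P$ is the fibre of $C_k\to C$ above $Q$, which
consists of $2^k$ rational points.\qed

\subsection{Proof of Theorem~\ref{thm:conductor}}
We have $g(C_k)-1=2^k(g(C)-1)$ and $g(C)\ge2$, so $g(C_k)\to\infty$. The
conductor bound is Proposition~\ref{prop:conductor}, applied to the covers
$S_k\to S$.\qed

\end{document}
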